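\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cover}{\mathcal N}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ubox}{\overline{\dim}_{B}}

\title{Planar Arcs Realize Every Countable Curve-Flat Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

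\begin{document}
\maketitle

\begin{abstract}
For every countable ordinal $\alpha\geq1$ there is an arc in the Euclidean
plane which has Assouad dimension one and curve-flat index $\alpha$.
Neither the ambient dimension nor the Assouad dimension can be lowered.
This answers a question of Kaasik and Quilis on doubling and Euclidean
compact spaces. We also identify the iterated curve-flat quotients of
compact Euclidean sets. For each countable $\alpha\geq1$, the quotients of
order $\alpha$ are, up to isometry, exactly the compact metric spaces of
finite upper box dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper shows that the curve-flat index of a compact planar set can be
any countable ordinal. The curve-flat quotient of a metric space is
obtained by making travel along fragments of Lipschitz curves free of
charge. The quotient may contain new curves, so the operation has to be
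iterated. The index is the stage at which the iteration stops.

Whitney \cite{Whitney} found a $C^1$ function on the plane which is not
constant on an arc of critical points. Aliaga, Gartland, Petitjean and
Proch\'azka \cite{AGPP} studied the metric counterpart of this phenomenon
and introduced the iterated quotients for that purpose. For a compact
space the iteration ends at a countable stage with a purely
$1$-unrectifiable space. One step does not always suffice.

Kaasik and Quilis \cite{KQ} constructed compact metric spaces of
arbitrarily high countable index. They used the index as an obstruction to
the existence of a compact space having every compact space as a Lipschitz
quotient. They then asked whether arbitrarily high countable index is
compatible with the doubling property, or with bi-Lipschitz embeddability
into a Euclidean space. They also asked whether these classes admit a
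universal compact space for Lipschitz quotients \cite[Question~1]{KQ}.

We answer the first part positively, with examples of the least possible
dimension. A negative answer to the second part follows. We also give a
Euclidean counterpart of their construction \cite[Theorem~6.15]{KQ}.

Our starting point is the observation from \cite{AGPP} that a purely
unrectifiable Cantor set of positive length can turn into an interval once
its gaps are filled with curves. As in \cite{KQ}, we raise the index by
attaching spaces of lower index. The difficulty is to do this in a fixed
dimension and with uniform constants. We fill the gaps with vertical stacks
of small copies of earlier arcs. The function which survives longest
depends only on the horizontal coordinate and is constant on these stacks.
Its Lipschitz constant therefore does not grow during the transfinite
recursion.

The terms in the following statements are explained in
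Definitions~\ref{def:dim}--\ref{def:quot}.

\begin{theorem}\label{thm:arc}
For every countable ordinal $\alpha\geq1$ there is an arc
$A_\alpha\subset\R^2$ of Assouad dimension one whose curve-flat index is
exactly $\alpha$.
\end{theorem}

Compact subsets of $\R$ have index at most one, and compact spaces of
Assouad dimension less than one have index zero
(Remark~\ref{rem:sharp}). Thus both dimensions are optimal. The arcs
$A_\alpha$ also have finite Nagata dimension, as all doubling spaces do
\cite{LS}.

\begin{theorem}\label{thm:char}
Let $Y$ be a nonempty compact metric space and let $\alpha\geq1$ be a
countable ordinal. The following conditions are equivalent.
\begin{enumerate}
\item $Y$ has finite upper box dimension.
\item $Y$ is isometric to the curve-flat quotient of order $\alpha$ of a
compact subset of some $\R^N$.
\item $Y$ is bi-Lipschitz equivalent to the curve-flat quotient of order
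$\alpha$ of a compact doubling space.
\end{enumerate}
In \textup{(ii)} one can take $N=4m+1$ for any integer $m>13\,\ubox Y$.
\end{theorem}

In particular a curve-flat quotient of a compact Euclidean set need not be
doubling. An example is $Y=\{0\}\cup\{e_n/n:n\geq1\}\subset\ell_2$.

\begin{corollary}\label{cor:universal}
No compact metric space has every planar arc of Assouad dimension one as a
Lipschitz quotient.
\end{corollary}

Section~\ref{sec:prelim} collects the definitions and some tools for
estimating the iterated pseudometrics. Section~\ref{sec:proof} constructs
the arcs and then passes to general compact spaces.

\section{Preliminaries}\label{sec:prelim}

Lebesgue measure on $\R$ is denoted by $\lambda$, and \emph{null} refers
to $\lambda$. Subsets of $\R^N$ carry the Euclidean metric. An \emph{arc}
is a homeomorphic image of $[0,1]$.

\begin{definition}\label{def:dim}
Let $\cover(S,r)$ be the least number of sets of diameter at most $r$
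which cover $S$. The \emph{upper box dimension} of a compact space $X$ is
$\ubox X:=\limsup_{r\to0}\log\cover(X,r)/\log(1/r)$. Its \emph{Assouad
dimension} is the infimum of all $s$ for which there is a constant $c$
with $\cover(D,R/t)\leq ct^s$ for all $t\geq1$ and all balls $D$ of any
radius $R$. The space is \emph{doubling} if this infimum is finite.
\end{definition}

\begin{definition}[{cf.\ \cite{AGPP,Flores}}]\label{def:cf}
Let $d$ be a pseudometric on $X$. A \emph{$d$-fragment} is a $1$-Lipschitz
map $\gamma:K\to(X,d)$, where $K\subset\R$ is nonempty and compact. It
joins $\gamma(\min K)$ to $\gamma(\max K)$. Put
$\gap\gamma:=\lambda([\min K,\max K]\setminus K)$. Let $d_{cf}(x,y)$ be the
infimum of $\gap\gamma$ over all $d$-fragments joining $x$ to $y$.
\end{definition}

Fragments can be reversed and concatenated, and $K$ may consist of two
points. Hence $d_{cf}$ is a pseudometric and $d_{cf}\leq d$.

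\begin{definition}[{\cite{AGPP}}]\label{def:index}
Put $d^0:=d$ and $d^{\alpha+1}:=(d^\alpha)_{cf}$. For a limit ordinal
$\alpha$ put $d^\alpha:=\inf_{\beta<\alpha}d^\beta$. The \emph{curve-flat
quotient of order $\alpha$} is the metric space obtained from
$(X,d^\alpha)$ by identifying points at distance zero. The
\emph{curve-flat index} of $X$ is the least $\alpha$ with
$d^{\alpha+1}=d^\alpha$. We write $d_S^\alpha$ for the pseudometrics
computed inside a subspace $S$. A real function is \emph{$\alpha$-flat on
$S$} if it is Lipschitz for $d_S^\alpha$.
\end{definition}

\begin{definition}[{\cite{BJLPS}}]\label{def:quot}
A Lipschitz surjection $f:X\to Y$ is a \emph{Lipschitz quotient map} if
there is $L>0$ such that $B_Y(f(x),r)\subseteq f(B_X(x,Lr))$ for all
$x\in X$ and $r>0$. We then call $Y$ a \emph{Lipschitz quotient} of $X$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\alpha$ be an ordinal.
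\begin{enumerate}
\item An $L$-Lipschitz map $f:(X,d)\to(Y,\rho)$ is also $L$-Lipschitz from
$(X,d^\alpha)$ to $(Y,\rho^\alpha)$. In particular
$d_X^\alpha\leq d_S^\alpha$ on every $S\subseteq X$.
\item If $F$ maps $X$ onto an interval and
$d^\alpha(x,y)\leq|F(x)-F(y)|$ for all $x,y$, then $d^{\alpha+1}\equiv0$.
In particular $d^1\equiv0$ on a line segment.
\item If $X$ is a compact metric space, then $d^\alpha$ is continuous on
$X\times X$ and the index of $X$ is countable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume $L>0$ and argue by transfinite induction. If $\gamma$ is
a $d^\alpha$-fragment on $K$, then $t\mapsto f(\gamma(t/L))$ is a
$\rho^\alpha$-fragment on $LK$ with gap $L\gap\gamma$. At limit ordinals
take the infimum.

(ii) Suppose $F(x)<F(y)$. Choose a point in each fiber of $F$ over
$[F(x),F(y)]$, taking $x$ and $y$ at the ends. This is a
$d^\alpha$-fragment with gap zero. If $F(x)=F(y)$, then
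$d^\alpha(x,y)=0$.

(iii) Continuity follows from $d^\alpha\leq d$. A nonincreasing real
sequence indexed by the countable ordinals is eventually constant. Apply
this to a countable dense set of pairs.
\end{proof}

\begin{lemma}\label{lem:flat}
For an $L$-Lipschitz function $u:X\to\R$ the following are equivalent.
\begin{enumerate}
\item $u$ is $\alpha$-flat.
\item The set $u(\gamma(K))$ is null for every $\beta<\alpha$ and every
$d^\beta$-fragment $\gamma:K\to X$.
\item $u$ is $L$-Lipschitz for $d^\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (i) and take $\beta,\gamma$ as in (ii). Put
$\theta(t):=\lambda([\min K,t]\setminus K)$. Restrictions of $\gamma$ are
fragments. Hence
$d^\alpha(\gamma(s),\gamma(t))\leq|\theta(s)-\theta(t)|$ for $s,t\in K$.
So $u(\gamma(K))$ is a Lipschitz image of $\theta(K)$. The latter is null
because $\theta$ is Lipschitz and $\theta'=0$ almost everywhere on $K$.

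Assume (ii). We show by induction on $\beta\leq\alpha$ that $u$ is
$L$-Lipschitz for $d^\beta$. Limit ordinals are immediate. Let
$\beta<\alpha$ and let $\gamma$ be a $d^\beta$-fragment from $x$ to $y$.
Extend $u\circ\gamma$ affinely across the gaps of $K$. The extension is
$L$-Lipschitz, and its image contains the interval between $u(x)$ and
$u(y)$. By (ii) this image has measure at most $L\gap\gamma$. Thus
$|u(x)-u(y)|\leq Ld^{\beta+1}(x,y)$. Finally (iii) implies (i).
\end{proof}

\begin{remark}[Conventions]
For $\alpha=1$, condition (ii) says that $u$ is curve-flat. In \cite{AGPP}
the distance $d_{cf}(x,y)$ is defined as the supremum of $|u(x)-u(y)|$ over
curve-flat $1$-Lipschitz functions. Lemma~\ref{lem:flat}, together with the
choice $u=d_{cf}(x,\cdot)$, shows that the two definitions agree.
\end{remark}

\begin{definition}
A subarc $T$ of an arc $A\subset\R^2$ is \emph{tame} if each endpoint of
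$T$ is an endpoint of $A$ or has a neighborhood in $A$ which is a union of
two line segments.
\end{definition}

\begin{lemma}\label{lem:tame}
Let $T$ be a tame subarc of $A$.
\begin{enumerate}
\item There is $L$ such that $d_T^\beta\leq Ld_A^\beta$ on $T$ for every
$\beta$.
\item If $u$ is $\alpha$-flat on $T$ and $\gamma:K\to A$ is a
$d_A^\beta$-fragment with $\beta<\alpha$, then $u(T\cap\gamma(K))$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r:A\to T$ be the identity on $T$ and send each component of
$A\setminus T$ to the adjacent endpoint of $T$. By tameness $r$ is locally
Lipschitz. By compactness it is Lipschitz. Lemma~\ref{lem:basic}(i) gives
(i). It also shows that $r\circ\gamma$ is a $d_T^\beta$-fragment after
rescaling the parameter. Since $T\cap\gamma(K)\subseteq r(\gamma(K))$,
Lemma~\ref{lem:flat} gives (ii).
\end{proof}

We need one purely unrectifiable set which projects onto an interval.

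\begin{definition}\label{def:gasket}
For $t=(t_n)_{n\geq1}\in\{0,1,2\}^{\N}$ put
\[
 \xi(t):=\sum_{n\geq1}t_n3^{-n},\qquad
 \eta(t):=\sum_{n:\,t_n=1}3^{-n}.
\]
Let $\Gamma_0\subset\R^2$ be the compact set of all points
$(\xi(t),\eta(t))$.
\end{definition}

\begin{lemma}\label{lem:gasket}
Let $K\subset\R$ be bounded and let $\phi:K\to\Gamma_0$ be Lipschitz. Then
both coordinate functions of $\phi$ have null image.
\end{lemma}
\begin{proof}
Suppose that $t,t'$ first differ at index $n$. If one of $t_n,t'_n$ equals
$1$, then $|\eta(t)-\eta(t')|\geq3^{-n}/2$. Otherwise
$|\xi(t)-\xi(t')|\geq3^{-n}$. The distance between the corresponding points
of $\Gamma_0$ therefore lies in $[3^{-n}/2,\,6\cdot3^{-n}]$. It follows
that a finite chain in $\Gamma_0$ with steps at most $\delta$ has endpoints
at distance at most $12\delta$.

Extend $\phi$ to the closure, so that $K$ is compact. Let $s$ be a density
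point of $K$. As $s'\to s$ in $K$, the points $s$ and $s'$ are joined by a
finite chain in $K$ with steps $o(|s-s'|)$. Hence
$|\phi(s)-\phi(s')|=o(|s-s'|)$. A Lipschitz extension to $\R$ of either
coordinate thus has derivative zero almost everywhere on $K$. So it maps
$K$ to a null set.
\end{proof}

\section{Euclidean sets of large index}\label{sec:proof}

For each countable $\alpha\geq1$ fix a nondecreasing sequence of ordinals
$\alpha_n<\alpha$ such that every $\beta<\alpha$ satisfies
$\beta\leq\alpha_n$ for all large $n$. If $\alpha$ is a successor, the
sequence can be constant. Points of the plane are written $z=(x,y)$.

\subsection{Bridges}

\begin{definition}\label{def:bridge}
An \emph{$\alpha$-bridge} is an arc $B\subset[0,1]\times[-1,1]$ from
$(0,0)$ to $(1,0)$ with the following properties.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item The part of $B$ over $[0,1/8]\cup[7/8,1]$ consists of the two
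corresponding segments of the horizontal axis.
\item There is a nondecreasing $2$-Lipschitz surjection $f:[0,1]\to[0,1]$
such that $(x,y)\mapsto f(x)$ is $\alpha$-flat on $B$.
\item $d_B^{\alpha+1}\equiv0$.
\end{enumerate}
\end{definition}

We construct $\alpha$-bridges $B_{\alpha,j}$ for all countable $\alpha$ and
all integers $j\geq0$. The parameter $j$ matters only for the covering
estimates. Put $k_j:=2^{2^j}$. Let $B_{0,j}:=[0,1]\times\{0\}$, which is a
$0$-bridge with $f(x)=x$.

\begin{definition}\label{def:construction}
Let $\alpha\geq1$ and suppose that the bridges $B_{\beta,i}$ are given for
all $\beta<\alpha$ and all $i$. Let $Q$ be the set of triadic rationals in
$[0,1]$. The \emph{level} of $q\in Q$ is the least $n\geq0$ for which
$3^nq$ is an integer. Put $\ell_0=\ell_1:=1/4$, and put
$\ell_q:=\frac34\,6^{-n}$ if $q$ has level $n\geq1$. These numbers sum to
one. Open each $q$ into the interval
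\[
 I_q:=\Bigl[q+\sum_{q'<q}\ell_{q'},\ q+\sum_{q'\leq q}\ell_{q'}\Bigr]
 \subset[0,2].
\]
The function $F(x):=\lambda([0,x]\setminus\bigcup_qI_q)$ is a nondecreasing
$1$-Lipschitz surjection from $[0,2]$ to $[0,1]$. It equals $q$ on $I_q$.
We also regard $F$ as a function of $(x,y)$.

For $t\in\{0,1,2\}^{\N}$ define $x(t)\in F^{-1}(\xi(t))$ as follows. If
$\xi(t)\notin Q$, this fiber is a single point. Otherwise $x(t)$ is its
right endpoint if $t$ ends in zeros, and its left endpoint if $t$ ends in
twos. Let $\Gamma$ be the set of all points $(x(t),\eta(t))$.

Let $q$ have level $n\geq1$. The two points of $\Gamma$ over the endpoints
of $I_q$ have heights $h$ and $h+3^{-n}$ for some $h$. Choose an integer
$m_q\geq k_j$ such that $\sigma_q:=3^{-n}/m_q\leq\ell_q/4$. Take $m_q$
\emph{copies} of $B_{\alpha_n,j+1}$, scaled to \emph{size} $\sigma_q$ and
rotated to point upward. Stack them end to end along the vertical midline
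of $I_q\times\R$, from height $h$ to height $h+3^{-n}$. Join the two ends
of the stack by horizontal segments to the two points of $\Gamma$. The
result is the \emph{connector} $J_q$ of level $n$. For $q\in\{0,1\}$ put
$J_q:=I_q\times\{0\}$. Finally set
\[
 B':=\Gamma\cup\bigcup_{q\in Q}J_q,\qquad B_{\alpha,j}:=\tfrac12B'.
\]
For a word $w\in\{0,1,2\}^n$, the part of $B'$ over
$[x(w00\ldots),x(w22\ldots)]$ is a \emph{cell of depth $n$}.
\end{definition}

A cell of depth $n$ has width $3^{-n}(1+2^{-n-1})$ and height at most
$3^{-n}/2$. Its two extreme points have the same height. By (B1), each
$J_q$ is an arc which meets the boundary of its strip only at its
endpoints. Parametrize $\Gamma$ by the first coordinate and $J_q$ by $I_q$.
This gives a bijection $[0,2]\to B'$. It is continuous because the
diameters of the cells tend to zero. Hence $B'$ is an arc. By (B1), every
copy is a tame subarc of $B'$.

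\begin{proposition}\label{prop:bridge}
We have $d_{B'}^\alpha(z,z')=|F(z)-F(z')|$ for all $z,z'\in B'$. The arc
$B_{\alpha,j}$ is an $\alpha$-bridge.
\end{proposition}
\begin{proof}
\emph{Upper bound.} Each copy has $d^\alpha_{B'}$-diameter zero, by (B3),
Lemma~\ref{lem:basic}(i) and $\alpha_n+1\leq\alpha$. The same holds for
segments, and hence for connectors. Let $q<q'$ have level at most $n$. To
pass from $J_q$ to $J_{q'}$ we cross connectors at no cost and jump between
the extreme points of $3^n(q'-q)$ cells of depth $n$. The total cost is
$(q'-q)(1+2^{-n-1})$. Let $n\to\infty$. The union of the connectors is
dense in $B'$, so $d_{B'}^\alpha(z,z')\leq|F(z)-F(z')|$ everywhere.

\emph{A flat substitute for the height.} Define $G:B'\to\R$ as follows.
Suppose that a copy occupies the heights $[a,a+\sigma]$, and let $f$ be the
function from (B2) for its bridge. On this copy put
\[
 G(x,y):=a+\sigma f\bigl((y-a)/\sigma\bigr).
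\]
At all other points put $G(x,y):=y$. On each connector $G$ is a
$2$-Lipschitz function of $y$. On a copy in $J_q$ we have
$|G(x,y)-y|\leq\sigma_q\leq\operatorname{dist}(x,\partial I_q)$. Hence two
points which are not in a common connector satisfy
$|G(z)-G(z')|\leq|y-y'|+|x-x'|$. So $G$ is Lipschitz on $B'$. It is
constant on the horizontal segments of the connectors. It is
$\alpha_n$-flat on each copy of level $n$. Moreover $(F,G)$ maps $\Gamma$
onto $\Gamma_0$.

\emph{Flatness on small cells.} Fix $\beta<\alpha$. Choose $k$ with
$\alpha_n\geq\beta$ for all $n>k$. Prolong a cell of depth $k$ at both ends
by half of the adjacent horizontal segment. This gives a tame subarc $S$ of
$B'$, and all copies in $S$ have level greater than $k$. We claim that $F$
and $G$ are $\beta$-flat on $S$.

By Lemma~\ref{lem:flat} it suffices to show that both functions send
$d_S^\delta$-fragments to null sets for every $\delta<\beta$. Suppose that
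this is known for all ordinals below $\delta$. Then $F$ and $G$ are
$\delta$-flat on $S$. Let $\gamma:K\to S$ be a $d_S^\delta$-fragment. The
map $(F,G)\circ\gamma$ is Lipschitz and sends $\gamma^{-1}(\Gamma)$ into
$\Gamma_0$. By Lemma~\ref{lem:gasket}, the part of $\gamma(K)$ in $\Gamma$
has null image under $F$ and under $G$. The rest of $\gamma(K)$ lies in
countably many horizontal segments and copies. Both functions are constant
on each of these segments. On a copy $T$ of level $n$, the function $F$ is
constant and $G$ is $\alpha_n$-flat, where $\alpha_n\geq\beta>\delta$. So
$G(T\cap\gamma(K))$ is null by Lemma~\ref{lem:tame}(ii). This completes the
induction and proves the claim.

\emph{Lower bound.} Now let $\gamma:K\to B'$ be a $d_{B'}^\beta$-fragment.
By the claim and Lemma~\ref{lem:tame}(i), the map $(F,G)\circ\gamma$ is
Lipschitz on $\gamma^{-1}(S\cap\Gamma)$. Lemma~\ref{lem:gasket} shows that
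$F(S\cap\Gamma\cap\gamma(K))$ is null. Finitely many such arcs $S$ cover
$\Gamma$, and $F(B'\setminus\Gamma)$ is countable. Thus $F(\gamma(K))$ is
null. Since $\beta<\alpha$ was arbitrary, Lemma~\ref{lem:flat} shows that
$F$ is $1$-Lipschitz for $d_{B'}^\alpha$. This proves the formula.

Property (B1) for $B_{\alpha,j}$ holds because $\ell_0=\ell_1=1/4$.
Property (B2) holds with $f(x):=F(2x)$. Property (B3) follows from
Lemma~\ref{lem:basic}(ii).
\end{proof}

\subsection{Arcs of prescribed index}

\begin{definition}\label{def:A}
Let $C\subset[0,1]$ be the middle-thirds Cantor set, identified with
$C\times\{0\}$. Let $\alpha\geq1$ be countable. Start with the segment
$[0,1]\times\{0\}$. In each gap of $C$ of length $3^{-n}$, replace the
middle third by a \emph{copy} of $B_{\alpha_n,0}$ of \emph{size}
$3^{-n-1}$. Call the resulting arc $A_\alpha$. Its part over the closure of
such a gap is a \emph{connector} of level $n$. Its part over one of the
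$2^n$ intervals of the $n$th step in the construction of $C$ is a
\emph{cell of depth $n$}.
\end{definition}

\begin{proposition}\label{prop:A}
Write $A:=A_\alpha$.
\begin{enumerate}
\item $d_A^\alpha\equiv0$.
\item For every $\beta<\alpha$ there are $k$ and $L$ such that
$|s-t|\leq Ld_A^\beta(s,t)$ whenever $s,t\in C$ lie in the same cell of
depth $k$.
\end{enumerate}
Consequently the curve-flat index of $A$ is $\alpha$.
\end{proposition}
\begin{proof}
(i) As before, connectors have $d_A^\alpha$-diameter zero. Jumping across
all cells of depth $n$ costs $(2/3)^n$. So any two connectors are at
distance zero, and their union is dense.

(ii) Define $v:A\to\R$ by $v(x,0):=x$ on $C$. Over a gap $(a,b)$ let $v$
equal $a$ on the first segment and $b$ on the last. On the copy between
them let $v$ be $a+(b-a)f$, with $f$ from (B2) transported to the copy.
Then $v$ is a $6$-Lipschitz function of $x$.

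Choose $k$ with $\alpha_n\geq\beta$ for all $n>k$. Prolong a cell of depth
$k$ by half of each adjacent horizontal segment to obtain a tame subarc
$S$. Outside the copies, $v$ takes its values in the null set $C$. On each
copy in $S$ it is $\beta$-flat, and the copies are tame. By
Lemmas~\ref{lem:tame}(ii) and~\ref{lem:flat}, $v$ is $\beta$-flat on $S$.
Lemma~\ref{lem:tame}(i) now gives (ii), since there are only $2^k$ cells.

By (i) the index is at most $\alpha$. If it were some $\beta<\alpha$, then
$d_A^\beta=d_A^\alpha\equiv0$. This contradicts (ii).
\end{proof}

\subsection{Uniform covering estimates}

For $t\geq1$ and a constant $c_0\geq2$ put
\[
 e_j(t):=1+\#\{i\geq j:k_i\leq t\},\qquad
 \psi_j(t):=\bigl(c_0\log(3t)\bigr)^{e_j(t)}.
\]
The function $\psi_j(t)$ is nondecreasing in $t$ and nonincreasing in $j$.
Since $e_0(t)=O(\log\log t)$, we have $\psi_0(t)=t^{o(1)}$ as $t\to\infty$.

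\begin{lemma}\label{lem:cover}
There are absolute constants $c_0,c_1$ such that the following hold for all
$t\geq1$.
\begin{enumerate}
\item $\cover(B_{\alpha,j},1/t)\leq t\psi_j(t)$.
\item If $S$ is one of the arcs $B_{\alpha,j}$ or $A_\alpha$ and $D$ is a
disc of radius $R$, then
\[
 \cover(S\cap D,R/t)\leq c_1t\log(3t)\,\psi_0(100t).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are clear for a segment. We prove each by induction on
$\alpha$, for all $j$ at once. We work with $B'$ in place of
$B_{\alpha,j}$. All implied constants are absolute and do not depend on
$c_0$ or $c_1$.

Given $r>0$, let $n_1$ be the least integer $n\geq0$ with $3^{-n}\leq r$.
The arc is the union of the cells of depth $n_1$ and the connectors of
level at most $n_1$. Each such cell is covered by $O(1)$ sets of diameter
$r$. Consider a connector $J$ of level $1\leq n\leq n_1$ whose copies have
size $\sigma$ and come from $B_{\beta,i}$. If $\sigma\leq r$, then $J$ lies
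within distance $r$ of a polygonal arc of length $O(3^{-n})$. If
$\sigma>r$, we apply (i) to its $O(3^{-n}/\sigma)$ copies. This gives
\begin{equation}\label{eq:connector}
 \cover(J,r)=
 \begin{cases}
  O(3^{-n}/r)&\text{if }\sigma\leq r,\\
  O\bigl(3^{-n}\psi_i(\sigma/r)/r\bigr)&\text{if }\sigma>r.
 \end{cases}
\end{equation}

(i) Take $r=1/t$. The cells and the two end segments contribute $O(t)$.
There are $O(3^n)$ connectors of level $n$, and $n_1=O(\log(3t))$. If
$t<k_j$, then $\sigma\leq1/k_j<r$ for every copy. The total is then
$O(t\log(3t))$. If $t\geq k_j$, the total is
$O(t\log(3t)\psi_{j+1}(t))$, and $e_j(t)=e_{j+1}(t)+1$. In both cases it is
at most $t\psi_j(t)$ once $c_0$ is large enough.

(ii) The statement is invariant under similarities. If $S\cap D$ lies in a
single copy, it follows from the induction hypothesis with the same $c_1$.
Assume that this is not the case. We may also assume $R\leq3$, because $S$
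lies in a disc of radius $3$. Put $r:=R/t$, and let $n_0$ be the least
$n\geq0$ with $3^{-n}\leq R$. For $n\geq n_0$, the disc meets
$O(3^{n-n_0})$ cells of depth $n$ and $O(3^{n-n_0})$ connectors of level at
most $n$. For $B'$ this holds because $F$ is $1$-Lipschitz. For $A_\alpha$
use the first coordinate.

The cells of depth $n_1$ thus contribute $O(t)$. By \eqref{eq:connector},
each of the $O(\log(3t))$ levels $n_0<n\leq n_1$ contributes
$O(t\psi_0(t))$. There remain $O(1)$ connectors of level at most $n_0$.
Their horizontal segments contribute $O(t)$. Let $\sigma$ be the size of
the copies in one of them.

If $\sigma\leq r$, the copies lie within distance $r$ of a line and
contribute $O(t)$. If $r<\sigma\leq100R$, the disc meets $O(R/\sigma)$
copies. By (i) they contribute $O(t\psi_0(100t))$. Finally let
$\sigma>100R$. A point of a copy outside its two straight ends from (B1) is
at distance at least $\sigma/8>2R$ from the rest of $S$. Since $S\cap D$ is
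not contained in one copy, $D$ meets these copies only in their straight
ends. They contribute $O(t)$. Summing proves (ii) with an absolute $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
The arc $A_\alpha$ has index $\alpha$ by Proposition~\ref{prop:A}. Its
Assouad dimension is at most one by Lemma~\ref{lem:cover}(ii). It is at
least one because $A_\alpha$ contains a segment.
\end{proof}

\begin{remark}[Optimality]\label{rem:sharp}
Let $X\subset\R$ be compact and put
$\theta(x):=\lambda([\min X,x]\setminus X)$. The identity map on
$X\cap[x,y]$ is a fragment, so $d^1(x,y)\leq|\theta(x)-\theta(y)|$. The set
$\theta(X)$ is null. By Lemma~\ref{lem:flat}, $\theta$ is $1$-Lipschitz for
$d^2$. Hence $d^2=d^1$ and the index is at most one.

If a compact space has Assouad dimension less than one, then all its
Lipschitz images in $\R$ are null. Lemma~\ref{lem:flat} applied to the
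functions $d(x,\cdot)$ gives $d^1=d$. So the index is zero.
\end{remark}

\subsection{General compact spaces}

Spaces of finite upper box dimension are known to be Lipschitz images of
self-similar Cantor sets; see \cite{BK}. We use the following simple
variant.

\begin{lemma}\label{lem:code}
Let $(Y,\rho)$ be nonempty and compact, and let $m>13\,\ubox Y$ be an
integer. There are a compact set $E\subseteq C^m$, a surjection
$\pi:E\to Y$ and a constant $M$ such that
\[
 \rho(\pi(a),\pi(a'))\leq M|a-a'|^2\qquad(a,a'\in E).
\]
\end{lemma}
\begin{proof}
Put $r_n:=3^{-2^{n+3}}$. Since $8\log_23<13$, there is $n_0$ such that for
$n\geq n_0$ the space $Y$ has an $r_n$-dense subset $Y_n$ with at most
$2^{m2^n}$ points. Consider the sequences $(y_n)_{n\geq n_0}$ with
$y_n\in Y_n$ and $\rho(y_n,y_{n+1})\leq2r_n$. They form a compact subset of
$\prod_nY_n$. Each has a limit within distance $4r_n$ of $y_n$, and every
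point of $Y$ is such a limit.

Encode $y_n$ injectively by the ternary digits, equal to $0$ or $2$, at the
positions $2^n,\ldots,2^{n+1}-1$ of the $m$ coordinates. Set all earlier
digits to zero. Let $E$ be the set of codes, and let $\pi$ send a code to
the limit of its sequence. If the sequences coded by $a$ and $a'$ first
differ at $n$, then $|a-a'|\geq3^{-2^{n+1}}$. For $n>n_0$ we get
$\rho(\pi(a),\pi(a'))\leq8r_{n-1}\leq8|a-a'|^2$. The case $n=n_0$ is
covered by taking $M:=8+3^{2^{n_0+2}}\diam Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly (ii) implies (iii). A compact doubling space has finite upper box
dimension, and its curve-flat quotients are Lipschitz images of it. So
(iii) implies (i).

Assume (i) and take $m,E,\pi,M$ from Lemma~\ref{lem:code}. Put
$Z:=(A_\alpha)^m\subset\R^{2m}$, so that $E\subseteq Z$. Changing one factor
at a time, Proposition~\ref{prop:A}(i) gives $d_Z^\alpha\equiv0$. Let
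$H:=1+\diam Y$. Choose $\Lambda$ so large that
$\Delta:=3\Lambda\sqrt{2m}+H$ satisfies $2M\Delta\leq\Lambda^2$. For
$a,b\in E$ define subsets of $\R^{4m+1}$ by
\begin{align*}
 U_a&:=\{\Lambda a\}\times\Lambda Z\times\{0\},\qquad
 V_b:=\Lambda Z\times\{\Lambda b\}\times\{H\},\\
 W_{a,b}&:=\{\Lambda a\}\times\{\Lambda b\}\times[\rho(\pi(a),\pi(b)),H].
\end{align*}
Their union $X$ is compact and has diameter at most $\Delta$. Define
$\Pi:X\to Y$ to be $\pi(a)$ on $U_a$, and $\pi(b)$ on $V_b$ and on
$W_{a,b}$. This is consistent, because $W_{a,b}$ meets $U_a$ only if
$\pi(a)=\pi(b)$. The map $\Pi$ is surjective. It suffices to prove that
\begin{equation}\label{eq:goal}
 d_X^\alpha(z,z')=\rho(\Pi(z),\Pi(z'))\qquad(z,z'\in X).
\end{equation}

\emph{Upper bound.} Each of the sets $U_a$, $V_b$ and $V_b\cup W_{a,b}$ has
$d_X^\alpha$-diameter zero. The point $(\Lambda a,\Lambda b,0)\in U_a$ is at
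Euclidean distance $\rho(\pi(a),\pi(b))$ from $W_{a,b}$. Hence
$d_X^\alpha(U_a,V_b)\leq\rho(\pi(a),\pi(b))$. In particular
$d_X^\alpha(U_a,V_a)=0$. The inequality $\leq$ in \eqref{eq:goal} follows.

\emph{The map $\Pi$ is $1$-Lipschitz.} For $a,a'\in E$ and
$u:=\Lambda|a-a'|$, the choice of $\Lambda$ gives
\[
 \rho(\pi(a),\pi(a'))\leq\frac{u^2}{2\Delta}\leq u.
\]
This handles pairs of points in $\bigcup_aU_a$, and pairs of points in
$\bigcup_{a,b}(V_b\cup W_{a,b})$. The sets $U_a$ and $V_b$ are at distance
at least $H>\diam Y$. Finally let $z\in U_a$ and
$z'=(\Lambda a',\Lambda b,t)\in W_{a',b}$. Since
$t\leq\sqrt{u^2+t^2}\leq\Delta$, we have
\[
 \rho(\pi(a),\pi(b))\leq\frac{u^2}{2\Delta}+t
 \leq\sqrt{u^2+t^2}\leq|z-z'|.
\]

\emph{Lower bound.} Fix $y_0\in Y$ and put $g:=\rho(\Pi(\cdot),y_0)$. Let
$\beta<\alpha$ and let $\gamma:K\to X$ be a $d_X^\beta$-fragment. Write
$\gamma=(\Lambda\gamma_1,\Lambda\gamma_2,\gamma_3)$. By
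Lemma~\ref{lem:basic}(i), all components of $\gamma_1$ and $\gamma_2$ are
Lipschitz maps into $(A_\alpha,d^\beta_{A_\alpha})$. For each $s\in K$
there is $i\in\{1,2\}$ with $\gamma_i(s)\in E$ and
$\Pi(\gamma(s))=\pi(\gamma_i(s))$.

Take $k$ from Proposition~\ref{prop:A}(ii). Split $K$ into finitely many
sets according to this index $i$ and to the cells of depth $k$ containing
the $m$ components of $\gamma_i(s)$. On each of these sets $\gamma_i$ is
Lipschitz for the Euclidean metric. Lemma~\ref{lem:code} then gives
$|g(\gamma(s))-g(\gamma(s'))|\leq M'|s-s'|^2$ there, for some $M'$. A
function with this property maps bounded sets to null sets. So
$g(\gamma(K))$ is null. By Lemma~\ref{lem:flat}, $g$ is $1$-Lipschitz for
$d_X^\alpha$. Taking $y_0=\Pi(z')$ gives the inequality $\geq$ in
\eqref{eq:goal}.
\end{proof}

The use of the index against Lipschitz quotients is due to Kaasik and
Quilis \cite{KQ}. We prove the form that we need.

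\begin{lemma}\label{lem:lift}
Let $(X,d)$ be compact and let $f:X\to(Y,\rho)$ be a Lipschitz quotient map
with constant $L$. For every ordinal $\beta$ and all $x\in X$ and $y\in Y$,
\[
 \min_{x'\in f^{-1}(y)}d^\beta(x,x')\leq L\rho^\beta(f(x),y).
\]
\end{lemma}
\begin{proof}
The minimum exists because fibers are compact and $d^\beta$ is continuous.
The case $\beta=0$ follows from the definition. Limit ordinals follow by
taking the infimum. Assume the statement for $\beta$, and let
$\gamma:K\to Y$ be a $\rho^\beta$-fragment from $f(x)$ to $y$. On a finite
subset of $K$ containing $\min K$ we can lift $\gamma$ point by point,
starting at $x$. The lift is $L$-Lipschitz for $d^\beta$. By compactness of
$\prod_{s\in K}f^{-1}(\gamma(s))$, such a lift exists on all of $K$. Its
last point $x'$ lies in $f^{-1}(y)$ and satisfies
$d^{\beta+1}(x,x')\leq L\gap\gamma$. Take the infimum over $\gamma$.
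\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
Let $X$ be compact with index $\beta$. By Lemma~\ref{lem:basic}(iii),
$\beta$ is countable. Suppose that $f:X\to A:=A_{\beta+1}$ is a Lipschitz
quotient map. Let $x\in X$ and $y\in A$. Since $d_A^{\beta+1}\equiv0$,
Lemma~\ref{lem:lift} gives $x'\in f^{-1}(y)$ with
$d^\beta(x,x')=d^{\beta+1}(x,x')=0$. Lemma~\ref{lem:basic}(i) yields
$d_A^\beta(f(x),y)=0$. Thus $d_A^\beta\equiv0$, which contradicts
Proposition~\ref{prop:A}(ii).
\end{proof}

\end{document}
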